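\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=black]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sd}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bC}{\mathbf{C}_J}
\newcommand{\bc}{\mathbf{c}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\title{A short proof of the Poisson-Kingman posterior\\ in Bayesian recovery from sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short and elementary proof of the theorem of Beraha, Favaro and Sesia on the posterior distribution of a symbol's empirical frequency, given a hashed sketch of the data, under a Poisson-Kingman prior. The original argument surrounds the queried symbol with a shrinking ball and invokes a lemma on the moments of a random measure on small sets. We sum over the atoms of the prior instead. The numerator of the posterior then comes from the relation $m\Pr[N=m]=\lambda\Pr[N=m-1]$ for a Poisson variable $N$ of mean $\lambda$, and the denominator from the binomial theorem. No small-set asymptotics and no sums over partitions are needed. The same computation applies to an arbitrary tilting of the total mass, and it gives cardinality estimates beyond the Dirichlet and Pitman-Yor process priors.
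\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A sketch stores a large discrete dataset in a few counters \citep{CM05}. In its simplest form, a hash function sends each symbol to one of $J$ buckets, and only the number of observations in each bucket is kept. The \emph{frequency recovery} problem asks how many times a queried symbol occurred in the data. The counter of its bucket overstates the answer whenever other symbols share that bucket.

The Bayesian nonparametric (BNP) approach places a prior on the distribution of the symbols and reports the posterior distribution of the unknown frequency. \citet{Cai18} developed it for the Dirichlet process (DP) prior, and \citet{Dol23} for the Pitman-Yor process (PYP) prior. The main theorem of \citet[Theorem 2]{BFS24} conditions on the whole sketch and covers Poisson-Kingman (PK) priors with a polynomial and exponential tilting. It expresses the posterior as a ratio of two one-dimensional integrals.

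The proof in \citet[Appendix A.1]{BFS24} evaluates the two integrals separately. For the numerator, it replaces the event that an observation equals the query by the event that both lie in a ball of radius $\varepsilon$. It then takes the behaviour of the random measure on that ball as $\varepsilon\to0$ from an external lemma, passes this limit through an integral over an auxiliary variable, and integrates over the centre of the ball. We know of no other proof of the general statement.

\subsection{Preview of our contributions}

We prove the same theorem without this localization. Given the atoms of the prior, the query is one of them, and the probability we want is exactly a sum of multinomial probabilities, one for each atom in the query's bucket. The mean of this sum is found by removing one jump from a Poisson process, which leaves the law of the other jumps unchanged. We prove this last fact from the definition of a Poisson process.

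Three steps of the earlier proof disappear: the shrinking ball with its limit, the external lemma, and the separate evaluation of the denominator. We keep the Gamma integral, the independence of the buckets and the Laplace transform of a bucket's mass. These account for the integral, the product and the function $\phi$ that appear in the statement itself.

Two further formulas follow at little cost. One gives the posterior for an arbitrary tilting function. The other gives the posterior mean of the number of symbols with a prescribed frequency, which \citet{FS22} and \citet{BFS24} obtained for the DP and PYP priors through a predictive property special to those two.

\subsection{Related work}

The ingredients of our proof are known, and the contribution is to combine them into a direct derivation. The removal identity (Lemma~\ref{lem:remove}) is a special case of the equation of \citet{Mec67}, and our proof of it is the standard one; see \citet[Theorem 4.1]{LP18}. Its use for size-biased sampling of jumps goes back to \citet{PPY92}. Together with the Gamma integral, it underlies the partition formulas of \citet{Pit03} and \citet{Jam02}. Those formulas offer another route to the theorem, at the price of summing over all partitions compatible with the sketch. We remove only one atom and never resolve the rest of the partition. \citet{BFS24} themselves use Mecke's equation for an error bound in their ``traits'' setting, though not for the theorem considered here.

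The closest work to our first step is \citet[Theorem 1]{BFS25}, which writes the law of the frequency as a sum over atoms when the data distribution is known. That paper averages this conditional law over the prior to define a ``smoothed'' estimator, which in general differs from the Bayes estimator. We average the joint law instead, which gives the posterior.

\subsection{Organization of the paper}

Section~\ref{sec:freq} sets up the model and states the results on frequency recovery. Section~\ref{sec:card} treats cardinality recovery, and Section~\ref{sec:disc} concludes. The proofs are in Appendix~\ref{app:proofs}; the complete proof of the main theorem consists of Appendices~\ref{app:lemma} and~\ref{app:main}.

\section{BNP frequency recovery in the ``species'' setting}\label{sec:freq}

\subsection{The BNP model}

Let $\Sd$ be a Polish space of symbols, $G_0$ a nonatomic probability measure on $\Sd$, and $[J]=\{1,\ldots,J\}$. Given a random discrete distribution $P$ on $\Sd$, let $X_1,\ldots,X_{n+1}$ be i.i.d.\ from $P$. A hash function $h:\Sd\to[J]$ is drawn independently of $P$ and of the $X_t$'s. The sketch $\bC=(C_1,\ldots,C_J)$ and the frequency of the query $X_{n+1}$ are
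\[
C_k=\sum_{t=1}^n I(h(X_t)=k),\qquad f_{X_{n+1}}=\sum_{t=1}^n I(X_t=X_{n+1}).
\]
Throughout, $j\in[J]$, and $\bc=(c_1,\ldots,c_J)$ is a vector of nonnegative integers with sum $n$.

\citet{BFS24} draw $h$ from a pairwise independent family. Their proof uses this through one property, which we take as the formal hypothesis: almost surely, $h$ is measurable and
\begin{equation}\label{eq:hash}
G_0(h^{-1}(k))=1/J,\qquad k\in[J].
\end{equation}
Pairwise independence implies \eqref{eq:hash} whenever averages over $h$ and over symbols may be exchanged. Indeed, as $G_0$ is nonatomic, the first two moments of $G_0(h^{-1}(k))$ are then $1/J$ and $1/J^2$, so its variance is zero. On a continuum of symbols that exchange is an idealization \citep{Sun06}, whereas ordinary measurable functions satisfy \eqref{eq:hash}.

\subsection{Background on PK priors}

Let $\theta>0$, and let $\rho\geq0$ be a function on $(0,\infty)$ with infinite integral. Define
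\[
\psi(z)=\int_0^\infty(1-e^{-zs})\rho(s)\,\dd s,\qquad
\kappa(z,r)=\int_0^\infty s^re^{-zs}\rho(s)\,\dd s,\qquad
\phi^{(m)}(z)=(-1)^m\frac{\dd^m}{\dd z^m}e^{-\theta\psi(z)/J},
\]
and assume $\psi(z)<\infty$ for $z>0$. Let the \emph{jumps} $S_1>S_2>\cdots$ be the points of a Poisson process with intensity $\theta\rho(s)\,\dd s$, so that $T=\sum_iS_i\in(0,\infty)$. Let $W_1,W_2,\ldots$ be i.i.d.\ from $G_0$ and independent of the jumps. They are almost surely distinct. We write $\E_0$ for expectation under this law and that of $h$.

For $g\geq0$ with $\E_0[g(T)]=1$, the prior $\mathrm{PK}(\theta,\rho,gf_T,G_0)$ is the law of
\[
P=\sum_{i\geq1}\frac{S_i}{T}\,\delta_{W_i}
\]
when the density $f_T$ of $T$ is replaced by $gf_T$ and conditional laws given $T$ are kept \citep{Pit03}. Equivalently, expectations under the prior are of the form $\E_0[g(T)\,\cdot\,]$. The symbols $\Pr$ and $\E$ refer to the model with this prior. Unless stated otherwise,
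\begin{equation}\label{eq:tilt}
g(t)\propto t^{-\gamma}e^{-\beta t},
\end{equation}
where $\gamma$ and $\beta$ are any real numbers for which $g$ can be normalized.

Let $B_k=\{i:h(W_i)=k\}$ index the atoms in bucket $k$, and let $T_k=\sum_{i\in B_k}S_i$, so that $T=T_1+\cdots+T_J$. By \eqref{eq:hash}, the labels $h(W_i)$ are i.i.d.\ uniform on $[J]$ and independent of the jumps. This is all we use about $h$, so an ideal hash function that labels the atoms independently is covered too. We need two textbook facts about the law $\E_0$.

\begin{itemize}
\item[(F1)] The sets $\{S_i:i\in B_k\}$, $k\in[J]$, are independent Poisson processes, each with intensity $(\theta/J)\rho(s)\,\dd s$. This is the colouring theorem \citep[Section 5.1]{Kin93}.
\item[(F2)] $\E_0[T_k^me^{-zT_k}]=\phi^{(m)}(z)$ for $z>\beta$ and $m\geq0$. This is the exponential formula $\E_0[e^{-zT_k}]=e^{-\theta\psi(z)/J}$ \citep[Section 3.2]{Kin93}, differentiated $m$ times.
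\end{itemize}

Fact (F2) includes the case $\beta<0$. The exponential formula holds for $z<0$ by monotone convergence from jumps in a compact subset of $(0,\infty)$. Both sides are finite for $z>\beta$, since $e^{-zT_k}$ is then at most a constant times $1+g(T)$.

\subsection{General posterior distribution for PK priors}

The following is Theorem 2 of \citet{BFS24}.

\begin{thm}\label{thm:main}
Let $P\sim\mathrm{PK}(\theta,\rho,gf_T,G_0)$ with $g$ as in \eqref{eq:tilt} and $n+\gamma+1>0$. For $l\in\{0,1,\ldots,c_j\}$,
\begin{multline}\label{eq:post}
\Pr[f_{X_{n+1}}=l\mid\bC=\bc,\,h(X_{n+1})=j]\\
=\frac{\theta}{J}\binom{c_j}{l}
\frac{\int_0^\infty u^{n+\gamma}\,\kappa(u+\beta,l+1)\,\phi^{(c_j-l)}(u+\beta)\prod_{k\neq j}\phi^{(c_k)}(u+\beta)\,\dd u}
{\int_0^\infty u^{n+\gamma}\,\phi^{(c_j+1)}(u+\beta)\prod_{k\neq j}\phi^{(c_k)}(u+\beta)\,\dd u}.
\end{multline}
\end{thm}

See Appendix~\ref{app:main} for the proof. The condition $n+\gamma+1>0$ is implicit in the original statement and loses nothing. Each integrand is $u^{n+\gamma}$ times a positive nonincreasing function, so both integrals diverge at the origin when the condition fails.

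The proof rests on the next lemma, which says that a bucket with one jump removed is distributed as a whole bucket.

\begin{lemma}\label{lem:remove}
For every measurable $F:(0,\infty)^2\to[0,\infty]$,
\begin{equation}\label{eq:remove}
\E_0\Big[\sum_{i\in B_j}F(S_i,T_j-S_i)\Big]=\frac{\theta}{J}\int_0^\infty\E_0[F(s,T_j)]\,\rho(s)\,\dd s.
\end{equation}
In particular, for $z>\beta$ and integers $r\geq1$ and $m\geq0$,
\begin{equation}\label{eq:product}
\E_0\Big[e^{-zT_j}\sum_{i\in B_j}S_i^{r}(T_j-S_i)^m\Big]=\frac{\theta}{J}\,\kappa(z,r)\,\phi^{(m)}(z).
\end{equation}
\end{lemma}

See Appendix~\ref{app:lemma} for the proof. The lemma explains the shape of \eqref{eq:post}. The queried atom acts as an extra bucket that holds $l+1$ points and contributes $\kappa$. Each of the $J$ actual buckets contributes a factor $\phi$, differentiated once for each remaining point it holds.

The form \eqref{eq:tilt} of $g$ serves only to produce one-dimensional integrals. Without it we have the following formula, which also covers $n+\gamma+1\leq0$.

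\begin{prp}\label{prp:general}
Let $P\sim\mathrm{PK}(\theta,\rho,gf_T,G_0)$ for any $g\geq0$ with $\E_0[g(T)]=1$, and put $w(t)=g(t)t^{-n-1}$. For $l\in\{0,1,\ldots,c_j\}$, the left side of \eqref{eq:post} equals
\[
\frac{\theta}{J}\binom{c_j}{l}
\frac{\int_0^\infty s^{l+1}\,\E_0\big[w(T+s)\,T_j^{c_j-l}\prod_{k\neq j}T_k^{c_k}\big]\rho(s)\,\dd s}
{\E_0\big[w(T)\,T_j^{c_j+1}\prod_{k\neq j}T_k^{c_k}\big]}.
\]
\end{prp}

See Appendix~\ref{app:general} for the proof.

\subsection{Results under the DP prior}\label{sec:dp}

As a check, take $\rho(s)=s^{-1}e^{-s}$ and $g\equiv1$. Put $a=\theta/J$, and let $(a)_{(m)}$ denote the rising factorial. Then
\[
\kappa(z,r)=(r-1)!\,(1+z)^{-r},\qquad \phi^{(m)}(z)=(a)_{(m)}(1+z)^{-a-m}.
\]
The two integrands in \eqref{eq:post} are proportional, so the posterior probability of $l$ is
\[
a\binom{c_j}{l}\,l!\,\frac{(a)_{(c_j-l)}}{(a)_{(c_j+1)}}.
\]
This is the Beta-Binomial distribution found by \citet{Cai18}.

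\section{BNP cardinality recovery}\label{sec:card}

For $l\geq1$, let $M_{l,n}$ be the number of symbols that occur exactly $l$ times among $X_1,\ldots,X_n$. This is again a sum over atoms, so Lemma~\ref{lem:remove} applies to it directly.

\begin{prp}\label{prp:card}
Let $P\sim\mathrm{PK}(\theta,\rho,gf_T,G_0)$ with $g$ as in \eqref{eq:tilt} and $n+\gamma>0$. For $l\in[n]$,
\begin{multline*}
\E[M_{l,n}\mid\bC=\bc]\\
=\frac{\theta}{J}\sum_{j:\,c_j\geq l}\binom{c_j}{l}
\frac{\int_0^\infty u^{n+\gamma-1}\,\kappa(u+\beta,l)\,\phi^{(c_j-l)}(u+\beta)\prod_{k\neq j}\phi^{(c_k)}(u+\beta)\,\dd u}
{\int_0^\infty u^{n+\gamma-1}\prod_{k=1}^J\phi^{(c_k)}(u+\beta)\,\dd u}.
\end{multline*}
\end{prp}

See Appendix~\ref{app:card} for the proof. Summing over $l$ gives the posterior mean of the number of distinct symbols. Under the DP prior, the expressions in Section~\ref{sec:dp} reduce the formula to
\[
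a\,(l-1)!\sum_{j:\,c_j\geq l}\binom{c_j}{l}\frac{(a)_{(c_j-l)}}{(a)_{(c_j)}},
\]
in agreement with \citet{FS22}.

\section{Discussion}\label{sec:disc}

The locations of the atoms enter our argument only through their hash labels and the fact that they are distinct. This is why no geometry on the space of symbols is required. Frequency and cardinality recovery then reduce to the same identity \eqref{eq:product}, with $r=l+1$ and $r=l$ respectively. Our results concern the derivation of these formulas. We have not studied their numerical evaluation, which \citet{BFS24} identify as a difficulty beyond the DP prior.

\appendix

\section{Proofs}\label{app:proofs}

All summands and integrands below are nonnegative, so Tonelli's theorem justifies every exchange of sums, integrals and expectations.

\subsection{Proof of Lemma~\ref{lem:remove}}\label{app:lemma}

Both sides of \eqref{eq:remove} are countably additive in $F$. We may therefore assume that $F(s,t)=0$ unless $s$ lies in one interval $D=(2^q,2^{q+1}]$, $q\in\mathbb{Z}$. Put $\lambda=(\theta/J)\int_D\rho(s)\,\dd s$, which is finite because $\psi(1)<\infty$. If $\lambda=0$, both sides vanish.

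Otherwise, by (F1), the jumps of bucket $j$ that lie in $D$ can be written as $V_1,\ldots,V_N$. Here $N$ is Poisson with mean $\lambda$, the variables $V_0,V_1,\ldots$ have density $\theta\rho/(J\lambda)$ on $D$, and all are independent of each other and of the sum $R$ of the bucket's other jumps. Given $N=m$, the $m$ nonzero terms on the left of \eqref{eq:remove} have the same mean. Hence the left side is
\[
\sum_{m\geq1}e^{-\lambda}\frac{\lambda^m}{m!}\;m\;\E_0[F(V_0,R+V_1+\cdots+V_{m-1})]=\lambda\,\E_0[F(V_0,R+V_1+\cdots+V_N)].
\]
As $R+V_1+\cdots+V_N=T_j$, this is the right side. For \eqref{eq:product}, take $F(s,t)=s^re^{-zs}\cdot t^me^{-zt}$ and use (F2). \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $A_l$ be the event $\{f_{X_{n+1}}=l,\ \bC=\bc,\ h(X_{n+1})=j\}$. The posterior is $\Pr[A_l]/\sum_{l'=0}^{c_j}\Pr[A_{l'}]$.

Condition on the jumps and their labels, denoted by $\mathcal{G}$. Each observation independently picks atom $i$ with probability $S_i/T$. The event $A_l$ occurs when the query picks some $i\in B_j$ and, of the first $n$ observations, $l$ pick $i$, $c_j-l$ pick other atoms of $B_j$, and $c_k$ pick atoms of $B_k$ for each $k\neq j$. By the multinomial formula,
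\begin{equation}\label{eq:multinomial}
\Pr[A_l\mid\mathcal{G}]=\binom{n}{c_1,\ldots,c_J}\frac{Y_l\prod_{k\neq j}T_k^{c_k}}{T^{n+1}},
\qquad
Y_l=\binom{c_j}{l}\sum_{i\in B_j}S_i^{l+1}(T_j-S_i)^{c_j-l}.
\end{equation}
To obtain $\Pr[A_l]$, multiply by $g(T)$ and apply $\E_0$. The Gamma integral gives
\[
\frac{g(T)}{T^{n+1}}\propto\int_0^\infty u^{n+\gamma}\prod_{k=1}^Je^{-(u+\beta)T_k}\,\dd u.
\]
Since $Y_l$ depends only on bucket $j$, (F1) and (F2) yield
\begin{equation}\label{eq:joint}
\Pr[A_l]=Z\int_0^\infty u^{n+\gamma}\,\E_0\big[Y_l\,e^{-(u+\beta)T_j}\big]\prod_{k\neq j}\phi^{(c_k)}(u+\beta)\,\dd u,
\end{equation}
with a constant $Z\in(0,\infty)$ that does not depend on $l$.

By \eqref{eq:product},
\[
\E_0[Y_l\,e^{-zT_j}]=\frac{\theta}{J}\binom{c_j}{l}\kappa(z,l+1)\,\phi^{(c_j-l)}(z),
\]
so \eqref{eq:joint} is $Z$ times the numerator of \eqref{eq:post}, prefactor included. By the binomial theorem, $\sum_lY_l=\sum_{i\in B_j}S_iT_j^{c_j}=T_j^{c_j+1}$. So, by (F2), the sum of \eqref{eq:joint} over $l$ is $Z$ times the denominator, which is therefore finite as well as positive. \qed

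\subsection{Proof of Proposition~\ref{prp:general}}\label{app:general}

By \eqref{eq:multinomial}, $\Pr[A_l]$ is proportional in $l$ to $\E_0[w(T)Y_l\prod_{k\neq j}T_k^{c_k}]$. For the numerator, condition on the buckets $k\neq j$, whose total mass is $T'=T-T_j$, and apply \eqref{eq:remove} with $F(s,t)=s^{l+1}t^{c_j-l}w(s+t+T')$. For the denominator, use $\sum_lY_l=T_j^{c_j+1}$. \qed

\subsection{Proof of Proposition~\ref{prp:card}}\label{app:card}

Sum over atoms the conditional probability that the atom is picked exactly $l$ times and that $\bC=\bc$. This gives
\[
\E[M_{l,n}I(\bC=\bc)\mid\mathcal{G}]
=\binom{n}{c_1,\ldots,c_J}T^{-n}\sum_{j:\,c_j\geq l}\binom{c_j}{l}\sum_{i\in B_j}S_i^{l}(T_j-S_i)^{c_j-l}\prod_{k\neq j}T_k^{c_k},
\]
while $\Pr[\bC=\bc\mid\mathcal{G}]=\binom{n}{c_1,\ldots,c_J}T^{-n}\prod_kT_k^{c_k}$. Multiply both by $g(T)$, write
\[
g(T)T^{-n}\propto\int_0^\infty u^{n+\gamma-1}\prod_{k=1}^Je^{-(u+\beta)T_k}\,\dd u,
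\]
and apply $\E_0$. Facts (F1) and (F2), with \eqref{eq:product} for $r=l$ and $m=c_j-l$, give the stated numerator and denominator up to a common constant. \qed

\begin{thebibliography}{99}

\bibitem[Beraha et~al.(2024)]{BFS24}
M.~Beraha, S.~Favaro and M.~Sesia.
Random measure priors in Bayesian recovery from sketches.
\emph{Journal of Machine Learning Research}, 25(249):1--53, 2024. arXiv:2303.15029.

\bibitem[Beraha et~al.(2025)]{BFS25}
M.~Beraha, S.~Favaro and M.~Sesia.
A smoothed-Bayesian approach to frequency recovery from sketched data.
\emph{Journal of the American Statistical Association}, 2025. arXiv:2309.15408.

\bibitem[Cai et~al.(2018)]{Cai18}
D.~Cai, M.~Mitzenmacher and R.~P. Adams.
A Bayesian nonparametric view on count-min sketch.
In \emph{Advances in Neural Information Processing Systems}, 2018.

\bibitem[Cormode and Muthukrishnan(2005)]{CM05}
G.~Cormode and S.~Muthukrishnan.
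An improved data stream summary: the count-min sketch and its applications.
\emph{Journal of Algorithms}, 55:58--75, 2005.

\bibitem[Dolera et~al.(2023)]{Dol23}
E.~Dolera, S.~Favaro and S.~Peluchetti.
Learning-augmented count-min sketches via Bayesian nonparametrics.
\emph{Journal of Machine Learning Research}, 24:1--60, 2023.

\bibitem[Favaro and Sesia(2022)]{FS22}
S.~Favaro and M.~Sesia.
Bayesian nonparametric estimation of coverage probabilities and distinct counts from sketched data.
arXiv:2209.02135, 2022.

\bibitem[James(2002)]{Jam02}
L.~F. James.
Poisson process partition calculus with applications to exchangeable models and Bayesian nonparametrics.
arXiv:math/0205093, 2002.

\bibitem[Kingman(1993)]{Kin93}
J.~F.~C. Kingman.
\emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem[Last and Penrose(2018)]{LP18}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

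\bibitem[Mecke(1967)]{Mec67}
J.~Mecke.
Station\"are zuf\"allige Ma{\ss}e auf lokalkompakten Abelschen Gruppen.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 9:36--58, 1967.

\bibitem[Perman et~al.(1992)]{PPY92}
M.~Perman, J.~Pitman and M.~Yor.
Size-biased sampling of Poisson point processes and excursions.
\emph{Probability Theory and Related Fields}, 92:21--39, 1992.

\bibitem[Pitman(2003)]{Pit03}
J.~Pitman.
Poisson-Kingman partitions.
In \emph{Statistics and Science: A Festschrift for Terry Speed}, pages 1--34. Institute of Mathematical Statistics, 2003. arXiv:math/0210396.

\bibitem[Sun(2006)]{Sun06}
Y.~Sun.
The exact law of large numbers via Fubini extension and characterization of insurable risks.
\emph{Journal of Economic Theory}, 126:31--69, 2006.

\end{thebibliography}

\end{document}
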